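\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\el}{\mathsf{l}}

\begin{document}

\title{Non--Circular Black Rings in Six and Higher Dimensional Einstein Gravity with Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the vacuum Einstein equations with positive cosmological constant have static, non--circular black ring solutions in every dimension $D\geq 6$. A thin horizon $\mathbb S^1\times\mathbb S^{D-3}$ surrounds a Schwarzschild--de Sitter black hole along an oval, or along a curve with any number $m\geq2$ of lobes. The ratio of the largest to the smallest radius of the curve can be any number greater than one outside a discrete set. The metrics are smooth up to all three horizons and have no struts. There are also solutions with several rings and no continuous spatial symmetry. These results follow from a general theorem which places a black ring along any nondegenerate equilibrium curve of a nondegenerate static spacetime, for small thicknesses obeying an explicit non--resonance condition.
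\end{abstract}

\section{Introduction}

Black rings have been studied intensively since the discovery of exact five dimensional solutions with one or two angular momenta \cite{er,ps} and with a central black hole \cite{ef}. The integrability behind those solutions is not available for rings in six large dimensions, or with a cosmological constant. Anastasiei and Vacaru \cite{av} proposed to reach that setting by nonholonomic deformations of a `prime' ring metric. They obtained six dimensional `target' metrics which mimic rings with a small ellipsoidal polarization, and discussed their restriction to solutions of
\begin{equation}\label{ein}
\Ric(g)=\lambda g
\end{equation}
for the Levi--Civita connection. Their construction is local, and regularity of the deformed horizons is not established.\footnote{The ansatz of \cite{av} contains a flat factor $\pm(dy^6)^2$. For $\lambda\neq0$ it therefore cannot satisfy (\ref{ein}) in all six dimensions.} Our aim is to prove that deformed rings exist as globally regular solutions of (\ref{ein}) with $\lambda>0$, in all dimensions $D\geq6$, and with arbitrarily large deformation.

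Other work on rings beyond five dimensional vacuum gravity is largely perturbative or numerical. Thin rings were obtained by matched expansions in \cite{ehnor}, and numerical rings in \cite{kkr,ft}. The closest earlier work is that of Caldarelli, Emparan and Rodr\'{\i}guez \cite{cer}, who found to leading order circular rings and black Saturns with cosmological constant, including a static ring in de Sitter space. Helical rings were treated in the same approximation in \cite{ao}. The equilibrium condition used below is that of blackfold theory \cite{ehno}. Camps and Emparan \cite{ce} showed that it gives a regular horizon to first order in the thickness. Exact static solutions with $\lambda>0$ and several spherical black holes were recently obtained in four dimensions by gluing \cite{lr,many}. We know of no earlier existence proof for a static vacuum ring which does not run along an orbit of an isometry.

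The lack of symmetry along the ring is the main difficulty. The shape of the ring becomes an unknown function, and the Gregory--Laflamme mode \cite{gl} produces infinitely many resonances as the thickness tends to zero. We follow the strategy developed for constant mean curvature tubes and for concentration on curves \cite{mp,dkw}: the curve is moved to remove one family of small eigenvalues, and a gap condition controls the other. The gauge fixing is a version of DeTurck's method, see \cite{hkw} for static metrics.

Section 2 contains the definitions, the two theorems and the spectral properties of the transverse black hole. In section 3 we prove the general existence theorem. In section 4 we verify its hypotheses for oval and lobed curves in Schwarzschild--de Sitter space and describe the resulting rings. Section 5 discusses the limits of the results.

\section{Static Einstein Spaces and Ring Configurations}

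\subsection{Geometric preliminaries}

Throughout, $D=n+4$, $p=n+1=D-3$, $n\geq2$ and $\lambda>0$. Consider a metric $-N^2dt^2+\gamma$, where $(M,\gamma)$ is a compact connected Riemannian manifold of dimension $D-1$, and $N$ is positive in the interior and zero on $\partial M$. It solves (\ref{ein}) if and only if the Riemannian metric
\[
g=N^2d\tau^2+\gamma
\]
does. We call $(M,\gamma,N)$ a \emph{regular static solution} if, in addition, $g$ closes smoothly at each component of $\partial M$, with $\tau$ a polar angle of a suitable period $2\pi/\varkappa$. That component is then a nondegenerate Killing horizon of surface gravity $\varkappa$, across which the Lorentzian metric extends analytically \cite{chr}.

A tensor is \emph{static} if it is invariant under translations and reflection of $\tau$. Its regularity at a horizon refers to the smooth structure just described. All tensors below are static, so it does not matter that different horizons require different periods. In particular, Schauder and Fredholm theory apply as on a closed manifold.

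Let $\Delta_L$ be the Lichnerowicz Laplacian, $\nabla^s$ the symmetrized derivative of 1--forms, and $\mathcal Bh=-\operatorname{div}h+\frac12d\operatorname{tr}h$. We use the standard identities \cite{besse}
\begin{equation}\label{id}
2\Ric'h=\Delta_Lh-2\nabla^s\mathcal Bh,\qquad
2\mathcal B\nabla^s=\nabla^*\nabla-\Ric,\qquad \mathcal B\Ric=0 .
\end{equation}
On an Einstein space, $\Delta_L-2\lambda=\nabla^*\nabla-2\mathring R$. The operators $\mathcal B$ and $\nabla^s$ intertwine it with $\nabla^*\nabla-\lambda$ on 1--forms.

The cross--section of a thin ring is the Riemannian Schwarzschild--Tangherlini space $E=\mathbb R^2\times\mathbb S^p$,
\[
g_E=f\,d\tau_E^2+f^{-1}dr^2+r^2g_{\mathbb S},\qquad f=1-r^{-n},\quad r\geq1 .
\]
Its Lichnerowicz operator $P$ has the well known static negative mode $P\Psi=-k^2\Psi$, where $k>0$ is the Gregory--Laflamme wave number \cite{gpy,gl,ks}.\footnote{We prove below that there is at most one such mode, and this is all that we need. If there were none, the terms containing $\Psi$ and condition (\ref{gap}) would simply be omitted.}

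\subsection{Ring type Einstein spaces}

Let $\check g$ be the Riemannian metric of a regular static solution $(M,\gamma,N)$, which serves as the prime metric. Let $\mathcal G$ be a compact group of isometries of $\gamma$ preserving $N$, possibly trivial. Let $\Gamma$ be a $\mathcal G$--invariant finite union of disjoint embedded closed curves in the interior of $M$. We denote their lengths in the optical metric $\tilde\gamma=N^{-2}\gamma$ by $\ell_i$, and assume:
\begin{enumerate}
\item[(H1)] $\check L=\Delta_L-2\lambda$ has no kernel on static symmetric 2--tensors.
\item[(H2)] No nonzero $\mathcal G$--invariant Killing field of $\gamma$ preserves $N$.
\item[(H3)] $\Gamma$ consists of geodesics of $N^{2p}\gamma$ and has no nonzero $\mathcal G$--invariant normal Jacobi field.
\end{enumerate}

\begin{theorem}\label{T1}
Assume (H1)--(H3) and fix $\theta\in(0,1)$. For every sufficiently small $\ep>0$ such that
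\begin{equation}\label{gap}
|\sin(k\ell_i/2\ep)|\geq\theta\quad\text{for all }i,
\end{equation}
there is a $\mathcal G$--invariant regular static solution $g_\ep$ of (\ref{ein}) on the complement in $M$ of the optical $\ep$--tube about $\Gamma$. The old horizons keep their surface gravities. The boundary of the tube consists of new horizons of surface gravity $n/2\ep$.

As $\ep\to0$, $g_\ep\to\check g$ locally in $C^2$ away from $\Gamma$. Near a point $o\in\Gamma$, the metrics $(\ep N(o))^{-2}g_\ep$ converge locally in $C^2$ to the black string $g_E+dz^2$.
\end{theorem}

We apply this to the Schwarzschild--de Sitter metrics
\begin{equation}\label{sds}
\check g=F\,d\tau^2+F^{-1}d\rho^2+\rho^2g_{\mathbb S^{D-2}},\qquad F=1-\mu\rho^{-p}-\Lambda\rho^2,
\end{equation}
where $\lambda=(D-1)\Lambda$ and $\rho$ lies between the two positive zeros $\rho_b<\rho_c$ of $F$. Up to scale they depend only on $\hat\mu=\mu\Lambda^{p/2}$. Let $(\rho,\psi)$ be polar coordinates on an equatorial plane.

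\begin{theorem}\label{T2}
Let $D\geq6$, $\lambda>0$ and let $m\geq2$ be an integer. For every $q$ outside a discrete subset of $(1,\infty)$ there are a metric (\ref{sds}) and a closed curve $\rho=\rho(\psi)$, with exactly $m$ maxima and $\max\rho/\min\rho=q$, to which Theorem \ref{T1} applies. For small $\ep$ obeying (\ref{gap}) the following holds.

(i) The resulting solution has two horizons $\mathbb S^{D-2}$ and one horizon $\mathbb S^1\times\mathbb S^{D-3}$. The spatial Killing fields preserving the lapse form exactly the algebra $\mathfrak{so}(D-3)$ of rotations which fix the plane of the ring pointwise.

(ii) For $m=2$ there is also a solution with $D-2$ such rings, for which no nonzero spatial Killing field preserves the lapse.
\end{theorem}

\subsection{Modes of the transverse black hole}

Write $y^a$, $a=1,\dots,n+2$, for $r$ times the coordinate functions of the unit sphere. They are smooth on $E$ and $\Delta y^a=O(r^{-n-1})$. Since $n\geq2$, there are harmonic functions $\mathsf y^a=y^a+O(r^{1-n})$, with corresponding bounds on derivatives. The tensors
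\[
Z^a=\nabla^2\mathsf y^a=O(r^{-n-1})
\]
satisfy $PZ^a=0$ and are odd under $y\to-y$. They are nonzero because $E$ is not flat.

The next lemma agrees with the mode analyses of \cite{ik,kudoh}. We give a proof, which uses the Hamiltonian constraint in the spirit of \cite{mon}.

\begin{lemma}\label{L1}
On static tensors, $P$ has at most one negative eigenvalue, counted with multiplicity. Its eigentensor $\Psi$ is $O(n+2)$--invariant and decays exponentially. Every static solution of $Ph=0$ with $h=O(r^{-\delta})$, $\delta>0$, is a linear combination of the $Z^a$.
\end{lemma}

\begin{proof}
Let $h$ be a decaying eigentensor with eigenvalue $\leq0$. Comparison with the flat Laplacian gives $\nabla^ih=O(r^{-n-i+1/4})$, and exponential decay if the eigenvalue is negative. This makes all boundary terms at infinity below vanish. By the maximum principle, the trace and divergence of $h$ are zero. If moreover $h=\mathcal L_\xi g_E$, then $\nabla^*\nabla\xi=0$; so $h=0$ whenever such a $\xi$ tends to zero at infinity.

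Let $\mathsf G'$ be the linearized Einstein tensor, and put $Q(h)=\frac n2\int\langle h,\mathsf G'h\rangle$. Integrals are averaged over $\tau_E$ and the unit sphere. The form $Q$ is gauge invariant and equals $-n$ times the quadratic term of $\int R\,dv$. For transverse traceless $h$ and a decaying function $\varphi$,
\begin{equation}\label{conf}
Q(h+\varphi g_E)=\frac n4\int\Big(\langle h,Ph\rangle-(n+1)(n+2)|d\varphi|^2\Big).
\end{equation}
We may treat each tensor, vector and scalar harmonic of $\mathbb S^p$ separately.

\emph{Tensor and vector types.} A tensor type mode is tangential and traceless. Hence $\mathring Rh=-r^{-n-2}h$, and $P$ is positive. A vector type mode is gauge equivalent to $2r^2\beta(r)\,dr\,V$, with $V$ divergence free on the sphere. This is a shift for the foliation $r=\mathrm{const}$. It changes only the traceless part of the second fundamental form, so $Q=\frac n4\int f\beta^2|\mathcal L_Vg_{\mathbb S}|_{g_{\mathbb S}}^2$. Thus $\beta=0$ or $V$ is Killing. In both cases $h$ is pure gauge with decaying $\xi$, and so $h=0$.

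\emph{Scalar type: reduction.} Let $Y$ be a harmonic of degree $j$ and mean square one, and put $\el=j(j+n)$. The field $\xi_1(r)Y\partial_r+\xi_2(r)\nabla_{\mathbb S}Y$ changes the mixed components of $h$ by $(\xi_1/f+r^2\xi_2')\,dY$, and the tangential ones by $2r\xi_1Yg_{\mathbb S}+2r^2\xi_2\nabla_{\mathbb S}^2Y$. A smooth decaying gauge transformation therefore gives
\[
h=2Y\big(cf\,d\tau_E^2+af^{-1}dr^2+br^2g_{\mathbb S}\big),
\]
where $a,b,c$ are smooth in $X=r^n-1\geq0$ and $a=c$ at $X=0$.

Now add $\varphi g_E$ so that the linearized scalar curvature of the slices $\tau_E=\mathrm{const}$ vanishes. This is a Poisson equation on the doubled Schwarzschild slice. Its decaying solution is even, hence smooth on $E$. We keep the letters $a,b,c$ for the new tensor $h^*$, and write $b_0=b|_{X=0}$.

The slice metric $U^2dr^2+\mathsf r^2g_{\mathbb S}$, with $U=f^{-1/2}e^{\hat a}$ and $\mathsf r=re^{\hat b}$, has scalar curvature given by
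\begin{align*}
n\mathsf r^p\mathsf r_XR={}&(\mathsf r^n)_X\big[pn-2\Delta(n\hat b+\hat a)-n(n-1)|\nabla\hat b|^2\\
&\qquad-2(n-1)\nabla\hat a\cdot\nabla\hat b-2|\nabla\hat a|^2\big]-pn\big(\mathsf r^n\mathsf r_r^2/U^2\big)_X ,
\end{align*}
where $\nabla$ and $\Delta$ refer to the unit sphere. Take $(\hat a,\hat b)=t(a,b)Y$ and the lapse $\sqrt f\,e^{tcY}$, and set
\[
e=b+n(X+1)b_X-a,\qquad A=\frac n2+\frac{\el(X+1)}p,\qquad\zeta=Xe-Ab .
\]
At order $t$ we obtain the constraint
\begin{equation}\label{con}
pn\,\zeta_X=\el\,(b-e).
\end{equation}
The total scalar curvature of $E$ is the slice integral of the lapse times $R$, plus the horizon flux term, which is the mean of $ne^{ptb_0Y}$. Its $t^2$ coefficient gives
\begin{align}
Q(h^*)&=-\tfrac12pn^2b_0^2+\el\int_0^\infty\big[2a^2+2(n-1)ab+n(n-1)b^2\notag\\
&\hspace{45mm}-2n((X+1)b)_X(nb+a)\big]dX\notag\\
&=n^2(\el-\tfrac p2)b_0^2-\el\int_0^\infty(2ae+nb^2)\,dX.\label{Q}
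\end{align}

\emph{Scalar type: positivity.} For $j\geq1$ we have $\el\geq p$. Define
\begin{gather*}
\eta=\frac\zeta X,\qquad\mathsf s=-\frac{\el b}{pf},\qquad\mathsf c=pn\Big(1-\frac p\el\Big),\\
d_0=\el+\frac{pn}2,\qquad d_1=d_0-\frac{p(p+1)}2f,\qquad
\varpi=\frac{\el}{d_0}\Big(1-\frac{\mathsf cf}{2d_0}\Big).
\end{gather*}
Since $f=X/(X+1)$, equation (\ref{con}) reads $pn\zeta_X=d_1\mathsf s-\el\eta$. For $W_1=n\el(2\zeta b+Ab^2)/f$ and $W_2=pn\varpi\zeta^2/X$, substitution gives
\begin{align*}
(W_1)_X-\el(2ae+nb^2)&=2\el\eta^2-2(\el-pf)\eta\mathsf s+\mathsf cf\mathsf s^2,\\
(W_2)_X&=2\varpi\eta(d_1\mathsf s-\el\eta)+pn(X\varpi_X-\varpi)\eta^2 .
\end{align*}
Using $2\zeta b+Ab^2=(X^2e^2-\zeta^2)/A$, we find
\[
W_1+W_2=\frac{n\el X^2e^2}{fA}+\frac{pn\zeta^2}X\Big(\varpi-\frac{\el(X+1)}{d_0+\el X}\Big).
\]
This tends to $-n^2(\el-\frac p2)b_0^2$ as $X\to0$. The boundary term in (\ref{Q}) therefore cancels. With $\tilde\eta=\el\eta/d_0$,
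\begin{equation}\label{pos}
Q(h^*)=\mathsf c\int_0^\infty f\Big[\Big(1+\frac{pnf}{2\el}\Big)\tilde\eta^2-\Big(1+\frac{d_1}{d_0}\Big)\tilde\eta\,\mathsf s+\mathsf s^2\Big]dX .
\end{equation}
The bracket is positive definite for $X>0$, because $0\leq d_1<d_0$.

By (\ref{conf}) and (\ref{pos}) there is no negative mode with $j\geq1$. For $j=0$, (\ref{Q}) vanishes under the single linear condition $b_0=0$. So the negative space has dimension at most one.

\emph{Scalar type: the kernel.} If $Ph=0$, then $h$ solves the linearized Einstein equations and $\varphi=0$. Observe first that $b=0$ forces $a=c=0$. Indeed, (\ref{con}) becomes $pn(Xe)_X=-\el e$, whose only bounded solution is zero, so $a=0$. For $j\geq1$ the mixed Einstein equation then gives $(c\sqrt f/r)'=0$, so $c=0$. For $j=0$ the function $c\sqrt f$ is harmonic on the slice, so $c$ is constant, and it equals $a=0$ at the horizon.

For $j\geq2$ we have $\mathsf c>0$, and (\ref{pos}) gives $b=0$. Hence $h=0$.

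For $j=1$ we remove $b$ by the smooth gauge transformation
\[
\xi_2=\frac1nX^{-1/n}\int_0^X\tilde X^{1/n-1}b\,d\tilde X,\qquad\xi_1=-fr^2\xi_2' ,
\]
which tends to a translation at infinity. Thus the original $h$ is $\mathcal L_\xi g_E$, where $\xi$ is harmonic and asymptotic to a translation. By the maximum principle, $\xi$ is a combination of the $\nabla\mathsf y^a$.

For $j=0$ we subtract $2b_0g_E$ and remove $b$ by $\xi_1=-r(b-b_0)$. Hence $h=2b_0g_E+\mathcal L_\xi g_E$ with $\xi=r(b-b_0)\partial_r$. Decay of the $\tau_E\tau_E$ component gives $b_0=0$. Then $\xi$ decays and $h=0$.
\end{proof}

\section{Ring Solutions with Positive Cosmological Constant}

This section proves Theorem \ref{T1}. Constants $C$ may depend on $\theta$ but not on $\ep$.

\subsection{Approximate target metrics}

\subsubsection{Coordinates and norms}

Let $(s,x)$ be optical Fermi coordinates along $\Gamma$, built from a parallel normal frame. Our constructions commute with $O(n+2)$ and with $s\to-s$. They are therefore globally defined and $\mathcal G$--equivariant, and all unknowns will be $\mathcal G$--invariant. Put
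\[
z=s/\ep,\qquad y=x/\ep,\qquad\tau_E=\tau/\ep,\qquad\Omega(s)=N(s,0).
\]
We multiply $\check g$ by $\ep^{-2}$, so that its Einstein constant becomes $\ep^2\lambda$. Let $\chi(|x|)$ be a cutoff supported in a fixed tube and equal to one near $\Gamma$. Extend $r=|y|$ outside the tube as a function comparable to $1/\ep$.

Fix $\alpha\in(0,1)$. For $i=0,2$, the function $|h|_i$ is the scale invariant $C^{i,\alpha}$ norm of $h$ on a ball of radius comparable to $r$, for the metric $g_0$ defined below. Set
\[
\|h\|_\delta=\sup r^\delta|h|_2,\qquad\|h\|=\|h\|_{7/6},\qquad[T]=\sup r^{2+7/6}|T|_0,\qquad\bar h=\Omega^{-2}h .
\]
The weight is chosen so that $1<7/6<n$. On $\Gamma$, $\|\cdot\|_{C^\alpha}$ is the H\"older norm in the variable $z$, whereas primes denote $s$--derivatives. For a normal field $u$ we set $\|u\|=\sup(|u|+|u'|)+\|u''\|_{C^\alpha}$.

Integrating over the slices $z=\mathrm{const}$, define
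\[
(\Pi_ZT)^a=\frac{\int_E\langle T,\chi Z^a\rangle}{\int_E|\chi Z^a|^2},\qquad
\Pi_\Psi T=\frac{\int_E\langle T,\chi\Psi\rangle}{\int_E|\chi\Psi|^2}.
\]
By parity, $\Pi_Z(\chi\Psi)=0$ and $\Pi_\Psi(\chi Z^a)=0$. Errors will be measured in the norm
\[
\|T\|_*=[T]+\ep^{-1}\big(\|\Pi_ZT\|_{C^\alpha}+\|\Pi_\Psi T\|_{C^\alpha}\big).
\]
Since $Z^a=O(r^{-n-1})$ and the volume element is $r^{n+1}dr$,
\begin{equation}\label{proj}
|T|_0\leq\mathsf b(r)\quad\Longrightarrow\quad
\|\Pi_ZT\|_{C^\alpha}+\|\Pi_\Psi T\|_{C^\alpha}\leq C\int_1^{C/\ep}\mathsf b(r)\,dr .
\end{equation}

\subsubsection{The ansatz}

Put $\sigma=\ep^{3/5}$ and $r_1=\ep^{-3/5}$. Let $S$ be convolution in $s$ with an even mollifier of width $\sigma$. For a normal field $u$ we write $v=Su$. Then
\begin{equation}\label{moll}
|u-v|\leq C\sigma^2\|u\|,\qquad\|u'-v'\|_{C^\alpha}\leq C\sigma\|u\|,\qquad|v^{(2+i)}|\leq C_i\sigma^{-i}\|u\| .
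\end{equation}

Consider the displaced curve $s\mapsto(s,v(s))$. We frame it by projecting the $\partial/\partial x^a$ onto its normal space and orthonormalizing by polar decomposition. In the optical metric, let $\Phi$ be its normal exponential map, $w$ its speed, $\kappa$ its curvature vector and $\nu$ the normal gradient of $\log N$ along it. These depend smoothly on $(v,v')$, and $\kappa$ also depends affinely on $v''$.

Since $N^{2p}\gamma=N^{2(n+2)}\tilde\gamma$, the geodesic equation in (H3) is the vanishing of
\[
\mathcal K(v)=\kappa-(n+2)\nu .
\]
Thus $\mathcal K(0)=0$. The linearization $\mathcal J$ of $\mathcal K$ is $\partial_s^2$ plus lower order terms, and (H3) gives
\begin{equation}\label{jac}
\|u\|\leq C\|\mathcal Ju\|_{C^\alpha}.
\end{equation}

Write $g_w=g_E+w^2dz^2$ and $g_{\rm fl}=d\tau_E^2+dy^2$. The approximate metric is
\begin{equation}\label{ans}
g_u=\Phi^*\check g+\chi\,(N\circ\Phi)^2\Big\{g_E-g_{\rm fl}+2\ep(\mathsf y-y)\cdot\big(\nu g_w-\kappa w^2dz^2\big)\Big\}.
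\end{equation}
In (\ref{ans}), and only there, the arguments $(v,v',v'')$ are multiplied by a fixed cutoff function of $r/r_1$, equal to one for $r\leq r_1$ and to zero for $r\geq2r_1$. So $\Phi$ is the identity for $r\geq2r_1$.

Near $r=1$, $(N\circ\Phi)^{-2}g_u$ equals $g_w$ plus a small tensor which is smooth on $E\times\mathbb R$. Hence $g_u$ is regular at the new horizons.

\subsubsection{The error term}

Let $\mathcal E_u=\Ric(g_u)-\ep^2\lambda g_u$.

\begin{lemma}\label{L2}
For $\|u\|,\|\tilde u\|\leq\ep^{3/2}$ the following holds.

(a) $g_u-g_{\tilde u}$ is supported in $r\leq2r_1$, and $|g_u-g_{\tilde u}|_2\leq Cr\|u-\tilde u\|$.

(b) $\mathcal E_u=\mathcal E_0+\ep\chi\,\mathcal K(Su)\cdot Z+\mathcal R(u)$, where $\mathcal R(0)=0$ and
\[
\|\mathcal R(u)-\mathcal R(\tilde u)\|_*\leq C\ep^{1/10}\|u-\tilde u\| .
\]

(c) $|\partial_s^i\mathcal E_0|_0\leq C_i\ep^2r^{-2}$ for all $i$, and $\|\Pi_Z\mathcal E_0\|_{C^\alpha}\leq C\ep^3|\log\ep|$.
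\end{lemma}

\begin{proof}
Consider first $r\leq r_1$. Fix $v$, put $s=s_0+\ep z$, and expand in $\ep$ at fixed $(y,z)$. The Fermi expansion of the optical metric shows that, up to a constant factor,
\begin{equation}\label{exp}
g_u=g_w+2\ep\Big[(\nu\cdot\mathsf y+c_1z)g_w-(\kappa\cdot\mathsf y)w^2dz^2+c_2z\,dz^2+dz\,\vartheta\Big]+O(\ep^2).
\end{equation}
All coefficients are evaluated at $s_0$. The 1--form $\vartheta$ is dual to a rotation of $E$ and accounts for the twisting of the frame. The last two terms in the bracket are Lie derivatives of $g_w$.

For a harmonic function $\varphi$ we have $\Ric'(2\varphi g_w)=-(n+2)\nabla^2\varphi$. If $\varphi$ is also independent of $z$, then $\Ric'(2\varphi w^2dz^2)=-\nabla^2\varphi$. As $\nabla^2z=0$, the expansion of $\mathcal E_u$ begins with $\ep\,\mathcal K(v)\cdot Z$.

To make this uniform in $r$, put $t=\ep r$ and scale a ball of radius comparable to $r$ to unit size. For $r\geq2$, the 2--jets of the first term of (\ref{ans}), and of $r^n$ times the second, are uniformly smooth functions of $t,v,v',tv'',t^2v''',t^3v''''$. The error vanishes when the second term is dropped. For $r\leq2$ the same smoothness holds for $g_u$ itself. Therefore
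\begin{equation}\label{symb}
\mathcal E_u=r^{-n-2}\mathcal A(s,y;\,t,v,v',tv'',t^2v''',t^3v''''),
\end{equation}
where $\mathcal A$ is bounded together with its derivatives under $\partial_s$, under $r\nabla_y$ and in the last six arguments. Those arguments are small by (\ref{moll}).

We subtract the terms of order zero and one in $t$, computed above, and take one more derivative to control the H\"older norm. This gives the first of the bounds
\begin{equation}\label{three}
\frac{|\mathcal R(u)-\mathcal R(\tilde u)|_0}{C\|u-\tilde u\|}\leq
\begin{cases}
\ep^2r^{-2}\sigma^{-1}(1+\ep r/\sigma)^2,&r\leq r_1,\\
\ep^{-2/5}r^{-4},&r_1\leq r\leq2r_1,\\
\ep^{2/5}r^{-3},&r\geq2r_1 .
\end{cases}
\end{equation}
In the first region, the Lipschitz constant of $g_u$ in $|\cdot|_2$ is at most $C(1+t^4\sigma^{-3})\leq Cr$.

In the second region $t\sim\ep^{2/5}$, and $\Phi$ moves points by $O(|v|+t|v'|)$ in the coordinates $(s,x)$. The first term of (\ref{ans}) has Lipschitz constant at most $C(t^{-1}+t^4\sigma^{-3})\leq C\ep^{-2/5}\leq Cr$, and the second has an extra factor $r^{-n}$. This proves (a). Every term of $\mathcal E_u$ contains the second term of (\ref{ans}) or its derivatives, so $\mathcal E_u$ obeys the second bound.

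In the third region $\mathcal E_u=\mathcal E_0$. Finally, $\ep\chi\mathcal K(Su)\cdot Z$ has Lipschitz constant at most $C\ep\sigma^{-1}r^{-3}=C\ep^{2/5}r^{-3}$ everywhere. This completes (\ref{three}).

The three regions contribute $\ep^{3/10}$, $\ep^{1/10}$ and $\ep^{7/30}$ to $[\,\cdot\,]$. By (\ref{proj}) they contribute $\ep^{2/5}$, $\ep^{2/5}$ and $\ep^{3/5}$ to the rest of $\|\cdot\|_*$. This proves (b).

For $u=0$, (\ref{symb}) holds on the whole tube and $\mathcal A=O(t^2)$. This gives the first part of (c), and also $\mathcal E_0=\ep^2\mathcal E^{(2)}+O(\ep^3r^{-1})$, with the same bounds for $s$--derivatives. The expansion of $g_0$ at $s_0$ is invariant under $(\ep,y,z)\to(-\ep,-y,-z)$. So the part of $\mathcal E^{(2)}$ tangent to $E$ is even in $y$, and $\Pi_Z\mathcal E^{(2)}=0$. Now apply (\ref{proj}).
\end{proof}

\subsection{The linearized equations}

Let $L=\Delta_L-2\ep^2\lambda$ for the metric $g_0$. In the tube,
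\begin{equation}\label{model}
|Lh-(P-\partial_z^2)\bar h|_0\leq C\ep r^{-1}|h|_2 ,
\end{equation}
where $P$ acts as $\nabla^*\nabla$ on components containing $dz$. The tensor $P(\chi Z^a)$ is $O(r^{-n-3})$ and is supported where $r\sim1/\ep$. Integration by parts and (\ref{proj}) give, in $C^\alpha$ and for any fixed $\delta>0$,
\begin{equation}\label{PL}
\begin{aligned}
\Pi_ZLh&=-\partial_z^2\Pi_Z\bar h+O(\ep\|h\|_\delta),\\
\Pi_\Psi Lh&=-(\partial_z^2+k^2)\Pi_\Psi\bar h+O(\ep\|h\|_\delta).
\end{aligned}
\end{equation}

We need one more order on the mode $\Psi$. For $u=0$ we have $w=1$, $c_1=\Omega'/\Omega$, $c_2=0$ and $\vartheta=0$ in (\ref{exp}). The terms with $\nu$ and $\kappa$ are odd in $y$ and do not couple $\Psi$ to itself. The variation of $\Omega$ contributes $\ep\Omega'/\Omega$ times a first order operator which is independent of $z$ and odd under $z\to-z$. Hence, for some constant $c_0$,
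\begin{equation}\label{PP}
\Pi_\Psi L(\Omega^2\phi\chi\Psi)=-\phi_{zz}-k^2\phi+2c_0\ep\frac{\Omega'}\Omega\phi_z+O(\ep^2\|\phi\|_{C^{2,\alpha}}).
\end{equation}

\begin{lemma}\label{L3}
For small $\ep$, $\ \|h\|\leq C\big([Lh]+\sup|\Pi_Z\bar h|+\sup|\Pi_\Psi\bar h|\big)$.
\end{lemma}

\begin{proof}
Otherwise there are $\ep_i\to0$ and $h_i$ with $\|h_i\|=1$ for which the bracket tends to zero. By Schauder estimates, $r^{7/6}|h_i|$ is bounded below at some points, with radii $r^{(i)}$. We rescale around those points and pass to a nonzero limit. There are three cases.

If $\ep_ir^{(i)}$ stays away from zero, the limit solves $\check Lh=0$ off $\Gamma$ and is $O(|x|^{-7/6})$. The curve has codimension $n+2$ and $7/6<n$, so the singularity is removable. This contradicts (H1).

If $r^{(i)}\to\infty$ and $\ep_ir^{(i)}\to0$, the components of the limit are harmonic on $(\mathbb R^{n+2}\setminus0)\times\mathbb R$ and are $O(|y|^{-7/6})$. The singularity is again removable. The mean value property on large balls shows that they vanish.

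If $r^{(i)}$ is bounded, the limit solves $(P-\partial_z^2)h=0$ on $E\times\mathbb R$ and is $O(r^{-7/6})$. Since $7/6>1$, dominated convergence shows that it is orthogonal to $Z^a$ and $\Psi$ on every slice. By Lemma \ref{L1}, $P+\xi^2$ is invertible for real $\xi\notin\{0,\pm k\}$. Its inverse takes a compactly supported $T$ to an exponentially decaying tensor. Test the equation against the inverse Fourier transform of $\hat\phi(\xi)(P+\xi^2)^{-1}T$, with $\hat\phi\in C_c^\infty(\mathbb R\setminus\{0,\pm k\})$. It follows that the Fourier transform of $h$ in $z$ is supported in $\{0,\pm k\}$. As $h$ is bounded, it equals $h_{(0)}+h_{(+)}e^{ikz}+h_{(-)}e^{-ikz}$. By Lemma \ref{L1}, and the maximum principle for components containing $dz$, the three coefficients lie in the span of $Z^a$ and $\Psi$. Orthogonality gives $h=0$.
\end{proof}

We now couple the metric perturbation to the displacement of the curve. Let $\mathcal X$ be the Banach space of invariant pairs $(u,h)$, with norm $\|u\|+\|h\|$, which satisfy
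\begin{equation}\label{constr}
\Pi_Z\bar h=-2\ep^{-1}(u-Su).
\end{equation}
Thus the high frequencies of $u$, which (\ref{ans}) does not see, are carried by $h$. Define
\[
\mathbb L(u,h)=Lh+2\ep\chi\,(\mathcal JSu)\cdot Z .
\]

\begin{lemma}\label{L4}
For small $\ep$ obeying (\ref{gap}), $\mathbb L$ is an isomorphism from $\mathcal X$ onto the invariant $C^{0,\alpha}$ tensors, and $\|u\|+\|h\|\leq C\|\mathbb L(u,h)\|_*$.
\end{lemma}

\begin{proof}
Put $I=\|\mathbb L(u,h)\|_*$, $\phi=\Pi_\Psi\bar h$ and $h^\perp=h-\Omega^2\phi\chi\Psi$. By (\ref{PL}), (\ref{constr}) and (\ref{moll}),
\[
(2\ep)^{-1}\Pi_Z\mathbb L(u,h)=(u-Su)''+\mathcal JSu+O(\|h\|)=\mathcal Ju+O(\sigma\|u\|+\|h\|).
\]
So (\ref{jac}) gives
\begin{equation}\label{e1}
\|u\|\leq C(I+\|h\|).
\end{equation}

Next, $\Pi_\Psi\mathbb L(u,h)=\Pi_\Psi Lh$. By (\ref{PL}), $\phi_{zz}+k^2\phi=O(\ep I+\ep\|h\|)$ in $C^\alpha$. By (\ref{model}), $[L(\Omega^2\phi\chi\Psi)]$ obeys the same bound. As in Lemma \ref{L2}, $[\ep\chi(\mathcal JSu)\cdot Z]\leq C\ep^{7/30}\|u\|$. Also $\Pi_\Psi\bar h^\perp=0$, and $|\Pi_Z\bar h^\perp|\leq C\ep^{-1}\sigma^2\|u\|=C\ep^{1/5}\|u\|$. Lemma \ref{L3} yields
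\begin{equation}\label{e2}
\|h^\perp\|\leq C\big(I+\ep\|h\|+\ep^{1/5}\|u\|\big).
\end{equation}

Apply (\ref{PL}) to $h^\perp$ and (\ref{PP}) to $h-h^\perp$. The substitution $\phi=\Omega^{c_0}\tilde\phi$ removes the first order term and gives
\[
\|\tilde\phi_{zz}+k^2\tilde\phi\|_{C^\alpha}\leq C\ep\big(I+\|h^\perp\|+\ep\|h\|\big).
\]
On a circle of length $\ell_i/\ep$, the Green function of $\partial_z^2+k^2$ is
\[
\frac{\cos k(|z|-\ell_i/2\ep)}{2k\sin(k\ell_i/2\ep)} .
\]
By (\ref{gap}) its $L^1$ norm is at most $C/\ep$. Therefore
\begin{equation}\label{e3}
\|\phi\|_{C^{2,\alpha}}\leq C\big(I+\|h^\perp\|+\ep\|h\|\big).
\end{equation}
Estimates (\ref{e2}) and (\ref{e3}) give $\|h\|\leq C(I+\ep^{1/5}\|u\|)$. Together with (\ref{e1}) this proves the bound.

For fixed $\ep$, the map $(u,h)\mapsto\tilde h=h-2\ep^{-1}\Omega^2\chi\,Su\cdot Z$ identifies $\mathcal X$ with the invariant $C^{2,\alpha}$ tensors, because $u=-\frac\ep2\Pi_Z(\Omega^{-2}\tilde h)$. Since $S$ is smoothing, $\mathbb L$ becomes $L$ plus a compact operator. It has index zero, and so it is onto.
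\end{proof}

\subsection{Exact solutions}

\subsubsection{A first correction}

In six dimensions $\mathcal E_0$ decays too slowly for our weight. In every dimension its $\Psi$ component may be too large. Both parts vary slowly along the ring and can be removed directly.

\begin{lemma}\label{L5}
There is an invariant $h_0$ with $\|h_0\|_{1/6}+\|2\mathcal E_0+Lh_0\|_*\leq C\ep^{11/6}$.
\end{lemma}

\begin{proof}
Let $\chi_0(r)$ vanish for $r\leq2$ and equal one for $r\geq3$. By (H1) there is a smooth $H$ on the prime space with $\check LH=-2\chi_0\mathcal E_0$.

Near $\Gamma$, the Green kernel of $\check L$ on the $(n+3)$--dimensional slice is $O(\mathrm{dist}^{-n-1})$. It maps sources $O(|x|^{-2-\delta})$ to tensors $O(|x|^{-\delta})$ when $0<\delta<n$. This estimate is scale invariant, so Lemma \ref{L2}(c) and Schauder estimates give $\|H\|_{1/6}\leq C\ep^{11/6}$. Extend $\partial_s$ to a fixed smooth vector field supported near the tube. Its commutator with $\check L$ is a smooth second order operator on the prime space. By induction, $\|\partial_s^iH\|_{1/6}\leq C_i\ep^{11/6}$.

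Put $h_1=\chi_0H$ and $T=2\mathcal E_0+Lh_1$. Since $g_0-\check g=O(r^{-n})$, we have $|\partial_s^iT|_0\leq C_i\ep^{11/6}r^{-4}$. By (\ref{proj}), $\partial_z^2\Pi_Z\bar h_1=\ep^2\Pi_Z\partial_s^2\bar h_1=O(\ep^3)$. Hence (\ref{PL}) and Lemma \ref{L2}(c) give $\Pi_ZT=O(\ep^{17/6})$ in $C^\alpha$.

The function $\phi_0=\Pi_\Psi T$ and its $s$--derivatives are $O(\ep^{11/6})$. For $h_2=k^{-2}\Omega^2\phi_0\chi\Psi$, estimate (\ref{model}) shows that $Lh_2+\phi_0\chi\Psi$ is $O(\ep^{17/6})$, with exponential decay in $r$. Take $h_0=h_1+h_2$.
\end{proof}

\subsubsection{The nonlinear equations}

For $g=g_u+h$ consider the gauge fixed equation
\begin{equation}\label{gauged}
\mathcal F(u,h):=2\big(\Ric(g)-\ep^2\lambda g+\nabla^s_g\mathcal B_{g_u}h\big)=0 .
\end{equation}
We have $\mathcal F(u,0)=2\mathcal E_u$. By (\ref{id}), the $h$--derivative of $\mathcal F$ at $(0,0)$ is $L$. Thus $\mathcal M(u,h)=\mathcal F(u,h)-2\mathcal E_u-Lh$ satisfies
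\begin{multline}\label{quad}
|\mathcal M(u,h)-\mathcal M(\tilde u,\tilde h)|_0\leq Cr^{-2}\Big\{|g_u-g_{\tilde u}|_2|\tilde h|_2\\
+\big(|g_u-g_0|_2+|h|_2+|\tilde h|_2\big)|h-\tilde h|_2\Big\}.
\end{multline}
Write $h=h_0+\hat h$ with $(u,\hat h)\in\mathcal X$. Equation (\ref{gauged}) becomes
\begin{multline}\label{fix}
-\mathbb L(u,\hat h)=(2\mathcal E_0+Lh_0)+2\mathcal R(u)\\
+2\ep\chi\big(\mathcal K(Su)-\mathcal JSu\big)\cdot Z+\mathcal M(u,h_0+\hat h).
\end{multline}

We work in the ball of radius $\ep^{3/2}$ in $\mathcal X$, and estimate Lipschitz constants with values in $\|\cdot\|_*$. For the second term on the right the constant is $C\ep^{1/10}$. The third term is at least quadratic in $u$, and its constant is $C\ep^{3/2}$. In the ball, $|h|_2\leq C\ep^{3/2}r^{-1/6}$. By Lemma \ref{L2}(a), the right side of (\ref{quad}) is then at most the distance in $\mathcal X$ times
\[
C\ep^{3/2}\big(r^{-7/6}\mathbf 1_{\{r\leq2r_1\}}+r^{-19/6}\big).
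\]
So the constant for the last term is at most $C(\ep^{3/2}r_1^2+\ep^{1/2})\leq C\ep^{3/10}$.

Also $\|\mathcal M(0,h_0)\|_*\leq C\ep^{8/3}$, so at the centre of the ball the right side of (\ref{fix}) is $O(\ep^{11/6})$. By Lemma \ref{L4} and the contraction principle, (\ref{fix}) has a solution with
\begin{equation}\label{size}
\|u\|+\|\hat h\|\leq C\ep^{11/6}.
\end{equation}
The metric $g_u$ is smooth and (\ref{gauged}) is elliptic in $h$. Hence $g$ is smooth, including at the horizons.

\subsubsection{Vanishing of the gauge term}

By (\ref{id}), the invariant static 1--form $\omega=\mathcal B_{g_u}h$ satisfies $(\nabla^*\nabla-\Ric)\omega=0$ for the metric $g$. Suppose that $\omega\neq0$ along a sequence $\ep\to0$, and normalize $\sup r^{7/6}|\omega|=1$. Since $\sup|g-g_0|_2\to0$, we obtain a nonzero limit in one of the three geometries of Lemma \ref{L3}.

On the prime space the limit is smooth and invariant, and $(\nabla^*\nabla-\lambda)\omega=0$. Then $\check L\nabla^s\omega=0$. By (H1) $\omega$ is Killing, and by (H2) it vanishes. The flat case is excluded as before.

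On $E\times\mathbb R$ the function $|\omega|^2$ is subharmonic, and it decays in $r$ uniformly in $z$. After translating in $z$ and taking a further limit, it attains a positive maximum. This is impossible.

Thus $\omega=0$, and $g_\ep=\ep^2g$ solves (\ref{ein}). The periods of $\tau$ at the old horizons have not changed. At the new ones the period is $4\pi\ep/n$. The convergence statements follow from (\ref{ans}), Lemma \ref{L5} and (\ref{size}). Theorem \ref{T1} is proved.\qed

\section{Oval and Lobed Rings around a Black Hole}

\subsection{Nondegeneracy of the prime metric}

Static perturbations of (\ref{sds}) were studied in \cite{kod}. We need the following statement about the gauge fixed operator.

\begin{lemma}\label{L6}
The metric (\ref{sds}) satisfies (H1) for all $\hat\mu$ outside a discrete subset of its open range.
\end{lemma}

\begin{proof}
The operator $\check L$ preserves the spherically symmetric tensors and their orthogonal complement. We begin with the complement.

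Scale the horizon radii to $1\pm\eta$ and put $\rho=1+\eta\cos\varphi$. Then $F=\eta^2A\sin^2\varphi$, where $A$ is positive and analytic in $(\eta,\cos\varphi)$ for $|\eta|<1$. After rescaling $\tau$,
\[
\check g=A\sin^2\!\varphi\,d\tau^2+A^{-1}d\varphi^2+(1+\eta\cos\varphi)^2g_{\mathbb S^{D-2}} .
\]
Identify static tensors for different $\eta$ by their orthonormal components. This respects smoothness at both poles, and makes $\check L$ an analytic family of Fredholm operators of index zero.

At $\eta=0$ the metric is the Einstein product $\mathbb S^2\times\mathbb S^{D-2}$. There $\check L$ is positive on the traceless tensors of either factor. It is also positive on mixed tensors, where it equals $\nabla^*\nabla$ and no tensor is parallel. On functions times the metric of a factor, its eigenvalues are
\[
\lambda\big[i(i+1)+j(j+p)/p-2\big],\qquad i,j\geq0 .
\]
They are nonzero for $j\geq1$, since $p\geq3$. By the analytic Fredholm theorem, $\check L$ is invertible on the complement except for a discrete set of $\eta$.

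Now let $h$ be spherically symmetric, with $\check Lh=0$. For a radial 1--form,
\[
(\nabla^*\nabla-\lambda)(\beta\,d\rho)=\Big[-\frac{(F^2\rho^{p+1}\beta_\rho)_\rho}{F\rho^{p+1}}+\frac{(p+1)F}{\rho^2}\beta\Big]d\rho .
\]
This operator is positive. Therefore $\mathcal Bh=0$, and $h$ solves the linearized Einstein equations.

Subtract the Lie derivative of $\check g$ along a field $\xi(\rho)\partial_\rho$ to remove the angular part of $h$. Here $\xi$ is smooth on $[\rho_b,\rho_c]$. By the linearized Birkhoff equations, what remains is a variation of $e^{2a}Fd\tau^2+F^{-1}d\rho^2$ in the constants $a$ and $\mu$. Denoting this variation by a dot, regularity of $h$ means that at both horizons
\[
\dot F+\xi F_\rho=0,\qquad\dot aF_\rho+\dot F_\rho+\xi F_{\rho\rho}=0 .
\]
So both surface gravities $e^a|F_\rho|/2$ have zero variation.

Their ratio is an analytic function of $\hat\mu$, unbounded as $\hat\mu\to0$. Away from its discrete set of critical points we get $\dot\mu=\dot a=0$, and $\xi=0$ at both horizons. Thus $h$ is the Lie derivative of $\check g$ along a smooth radial field. Since $\mathcal Bh=0$, the positivity above shows that this field vanishes.
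\end{proof}

\subsection{Equilibrium curves of arbitrary eccentricity}

The equatorial plane is totally geodesic for $N^{2p}\gamma$. Its metric is $F^{p-1}d\rho^2+W\,d\psi^2$, with $W=\rho^2F^p$. Geodesics with Clairaut constant $\mathsf t^{p/2}$ satisfy
\begin{equation}\label{orbit}
\Big(\frac{d\rho}{d\psi}\Big)^2=\rho^2\mathcal V,\qquad\mathcal V=F\Big(\frac W{\mathsf t^p}-1\Big).
\end{equation}
The sign of $W_\rho$ is that of $2+(p^2-2)\mu\rho^{-p}-2(p+1)\Lambda\rho^2$, which is strictly decreasing. So $W$ has a single maximum. Every non--circular solution oscillates between two simple turning points, with some period $\Theta$ in $\psi$. If $\Theta=2\pi/m$, it is an embedded closed curve with $m$ lobes, invariant under a dihedral group $\mathcal D_m$.

\begin{lemma}\label{L7}
For every $m\geq2$ and every $q>1$ there is a mass $\hat\mu_m(q)$ for which (\ref{orbit}) has a solution with $\Theta=2\pi/m$ and $\max\rho/\min\rho=q$. The function $\hat\mu_m$ is analytic and not constant. If $d\hat\mu_m/dq\neq0$, the curve has no nonzero $\mathcal D_m$--invariant normal Jacobi field in its plane.
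\end{lemma}

\begin{proof}
Use the scale freedom to put the turning points at $1$ and $q$. Then $F=\mathsf t\rho^{-2/p}$ at these points, which determines $\mu$ and $\Lambda$ as affine functions of $\mathsf t$. We get $F=F_0+\mathsf tF_1$. Here $F_0$ has the form (\ref{sds}) with positive $\mu,\Lambda$, vanishes at $1$ and $q$, and is positive between them. The function $F_1=A_1\rho^{-p}+A_2\rho^2$ agrees with $\rho^{-2/p}$ at $1$ and $q$.

Since $F_1/\rho^2$ is smaller at $q$ than at $1$, we have $A_1>0$. So $\mu$ decreases and reaches zero at some $\mathsf t_0>0$. At $\mathsf t_0$ we have $\Lambda>0$, because $F(q)<F(1)$. Hence all $\mathsf t\in(0,\mathsf t_0)$ give metrics (\ref{sds}), and $\mathsf t_0$ gives de Sitter space. The period
\[
\Theta(\mathsf t,q)=2\int_1^q\frac{d\rho}{\rho\sqrt{\mathcal V}}
\]
is analytic, since $\mathcal V$ is $(\rho-1)(q-\rho)$ times a positive analytic function.

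\emph{Monotonicity.} The operator $(\rho\partial_\rho+p)(\rho\partial_\rho-2)$ annihilates $F_1$ and gives a negative function when applied to $\rho^{-2/p}$. By the maximum principle, $0<F_1<\rho^{-2/p}$ on $(1,q)$. For $\mathcal Y=W/\mathsf t^p$, Bernoulli's inequality gives
\[
1-\mathcal Y^{-1}\leq p\big(1-\mathsf t\rho^{-2/p}/F\big)<pF_0/F .
\]
Consequently
\[
\partial_{\mathsf t}\mathcal V=F_1(\mathcal Y-1)-\frac{p\mathcal YF_0}{\mathsf t}<p\mathcal YF_0\Big(\frac{F_1}F-\frac1{\mathsf t}\Big)<0 ,
\]
and so $\partial_{\mathsf t}\Theta>0$.

\emph{Limits.} As $\mathsf t\downarrow0$, $\mathcal V$ increases to infinity on $(1,q)$, so $\Theta\to0$. At $\mathsf t_0$, put $U=1/(\Lambda\rho^2)>1$. Equation (\ref{orbit}) becomes
\[
\tfrac14U_\psi^2=cU(1-1/U)^{p+1}+U-U^2
\]
with a constant $c>0$. The first term is strictly convex. Between its zeros $U_\pm$, the right side is therefore smaller than $(U-U_-)(U_+-U)$. This gives $\Theta(\mathsf t_0,q)>\pi$.

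It follows that $\Theta=2\pi/m$ has a unique solution $\mathsf t_m(q)\in(0,\mathsf t_0)$, analytic in $q$. Let $\hat\mu_m(q)$ be the corresponding mass. It cannot be constant, since $\rho_c/\rho_b$ depends only on $\hat\mu$ and exceeds $q$.

\emph{Jacobi fields.} Invariant Jacobi fields correspond to solutions of the linearized geodesic equation for $\rho(\psi)$, with Neumann conditions at a minimum $\psi=0$ and at $\psi=\pi/m$. The first condition selects the multiples of $\partial\rho/\partial\rho_-$, where $\rho_-=\rho(0)$ varies in the fixed spacetime. Differentiating $\rho_\psi(\Theta/2)=0$ shows that the second condition holds only if $d\Theta/d\rho_-=0$.

This family of geodesics traces a curve in the $(\mathsf t,q)$ plane on which $\hat\mu$ is constant and $dq/d\rho_-<0$. If $d\Theta/d\rho_-=0$, that curve is tangent to the graph of $\mathsf t_m$. Then $d\hat\mu_m/dq=0$.
\end{proof}

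\begin{proof}[Proof of Theorem \ref{T2}]
Exclude the values of $q$ at which $d\hat\mu_m/dq=0$, or at which $\hat\mu_m(q)$ is exceptional for Lemma \ref{L6}. They form a discrete set. Rescale to the given $\lambda$. Then (H1) holds. The Killing fields of $\gamma$ preserving $N$ are the rotations $\mathfrak{so}(D-1)$.

For (i), take $\mathcal G=\mathcal D_m\times O(D-3)$. No nonzero rotation generator commutes with $\mathcal G$, which gives (H2). An invariant normal field lies in the plane of the curve, so Lemma \ref{L7} gives (H3). The normal bundle is trivial, and the new horizon is $\mathbb S^1\times\mathbb S^{D-3}$.

For (ii), let $e_1,\dots,e_{D-1}$ be an orthonormal basis and $\mathcal G$ the group generated by the coordinate reflections. For $1\leq i\leq D-2$, place an oval in the plane $(e_i,e_{i+1})$, with its maxima on the $e_i$ axis. The planes of consecutive ovals meet along an axis, on which one oval has its minima and the other its maxima. So the ovals are disjoint. Conditions (H2) and (H3) hold as before.

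It remains to identify the symmetries. A rotation generator preserving $\Gamma$ fixes the extrema of $\rho$ on each curve, and hence fixes its plane. Such generators form the algebra $\mathfrak g=\mathfrak{so}(D-3)$ in (i) and $\mathfrak g=0$ in (ii). These are symmetries of $g_\ep$ by construction.

Suppose that there are further ones along a sequence $\ep\to0$. Choose them so that their 1--jets at a fixed interior point off $\Gamma$ have unit length and are orthogonal to those of $\mathfrak g$. By the Killing transport equations and $C^2$ convergence, a subsequence converges off $\Gamma$ to a rotation generator not in $\mathfrak g$. Each field preserves the distance to the new horizons, and these distances converge to the distance to $\Gamma$. So the limit preserves $\Gamma$, a contradiction.
\end{proof}

\subsection{Physical parameters}

The convergence to the black string determines the geometry of the ring horizon to leading order. Its spherical cross--section over a point of $\Gamma$ has radius $\ep N(1+o(1))$. Its temperature with respect to $\partial_t$, and its area, are
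\[
T_H=\frac{D-4}{4\pi\ep},\qquad
A_H=\ep^{D-3}\Big(|\mathbb S^{D-3}|\int_\Gamma N^{D-3}\,ds_\gamma+o(1)\Big).
\]
The function $W=\rho^2N^{2p}$ takes the same value at both turning points. The ring is therefore thicker at its innermost points than at its outermost ones, by the factor $q^{1/(D-3)}+o(1)$. So the deformation is visible in the intrinsic curvature of the horizon.

In six dimensions the limiting shape is given by the quadrature
\[
\Big(\frac{d\rho}{d\psi}\Big)^2=\rho^2F\Big(\frac{\rho^2F^3}{\mathsf t^3}-1\Big),\qquad F=1-\frac\mu{\rho^3}-\frac{\lambda\rho^2}5 .
\]
For $m=2$ this takes the place of the small ellipsoidal polarization of \cite{av}. Here the shape is fixed by the field equations, and the ratio of the axes may be arbitrarily large.

\section{Concluding Remarks}

We have shown that black rings with oval and lobed shapes exist as smooth solutions of the vacuum Einstein equations with $\lambda>0$, in six and all higher dimensions. They need neither rotation nor struts. The tension of the ring, the attraction of the central black hole and the cosmological repulsion balance along curves which are not orbits of any isometry.

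The result has some limits. The metrics are obtained by a convergent iteration and are not given in closed form. The rings are thin, and their thickness must obey (\ref{gap}), although the excluded proportion of small $\ep$ tends to zero with $\theta$. We expect them to be unstable by the Gregory--Laflamme mechanism. The theorems concern the Levi--Civita equations (\ref{ein}); we make no claim about the equations for the canonical d--connection also studied in \cite{av}.

Two extensions seem natural. In five dimensions the field of the string decays only like $1/r$, so the weight used here is unavailable and the self--attraction of the ring must be included in the approximate metric. At the resonant thicknesses one expects further branches of rings, modulated on the scale of their own thickness. Both questions are left open.

\end{document}
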